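\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\MH}{\mathcal M_H(\R)}
\newcommand{\ud}{\mathrm d}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}

\title{Exact moment exponents and growth indices for the nonlinear stochastic heat equation with rough initial conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the stochastic heat equation on $\R$ with space--time white noise, a Lipschitz coefficient $\rho$ and measure-valued initial data. We show that the lower and upper growth indices of every real order $p>1$ coincide under the hypotheses of Conus and Khoshnevisan. This answers their first open problem for the Laplacian. When $|\rho(u)/u|$ is bounded below and tends to $\sigma$ at infinity, we prove that the $p$th Lyapunov exponent is $\sigma^4p(p^2-1)/24$, and we determine the growth index. For rapidly decaying data and $p\le2$, the index is that of the parabolic Anderson model with parameter $\sigma$. For each $p>2$ it can be strictly larger, and we find its exact maximum. The index is explicit whenever $|\rho(u)|/u$ is monotone.
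\end{abstract}

\section{Introduction}

Consider the stochastic heat equation
\begin{equation}\label{SHE}
\Big(\frac{\partial}{\partial t}-\frac12\frac{\partial^2}{\partial x^2}\Big)u(t,x)=\rho(u(t,x))\,\dot W(t,x),\quad t>0,\ x\in\R,\qquad u(0,\cdot)=\mu,
\end{equation}
where $\dot W$ is space--time white noise and $\rho$ is globally Lipschitz. The choice $\rho(u)=\kappa u$ gives the parabolic Anderson model. Chen and Dalang \cite{CD} constructed a unique random field solution for every $\mu$ in $\MH$, the set of signed Borel measures with $\int e^{-ax^2}|\mu|(\ud x)<\infty$ for all $a>0$. (They allow a diffusion constant $\nu$. The field $u(t/\nu,x)$ then solves \eqref{SHE} with coefficient $\rho/\sqrt\nu$, so we lose nothing by taking $\nu=1$.)

Their moment bounds were aimed at two families of quantities. The first consists of the Lyapunov exponents $\ul m_p(x)$ and $\ol m_p(x)$, which are the lower and upper limits of $t^{-1}\log\E|u(t,x)|^p$ as $t\to\infty$. The second consists of the growth indices of Conus and Khoshnevisan \cite{CoKh}. With
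\[
\Lambda_p(\alpha)=\limsup_{t\to\infty}\frac1t\sup_{|x|\ge\alpha t}\log\E|u(t,x)|^p,
\]
these are
\[
\ul\lambda(p)=\sup\{\alpha>0:\Lambda_p(\alpha)>0\},\qquad \ol\lambda(p)=\inf\{\alpha>0:\Lambda_p(\alpha)<0\},
\]
where $\sup\emptyset=0$ and $\inf\emptyset=\infty$. They bracket the speed of the farthest high peaks. Set
\[
l_\rho=\inf_{u\ne0}|\rho(u)/u|,\qquad L_\rho=\sup_{u\neq0}|\rho(u)/u|.
\]
Conus and Khoshnevisan assume $\rho(0)=0$ and $l_\rho>0$, and their first open problem asks whether $\ul\lambda(p)=\ol\lambda(p)$. For nonnegative, compactly supported data and even $p$, Theorem 2.12 of \cite{CD} gives $l_\rho^2/2\le\ul\lambda(p)\le\ol\lambda(p)\le4pL_\rho^2$, and also $\ol\lambda(2)\le L_\rho^2/2$. This settles the problem for the Anderson model when $p=2$.

The Anderson model is now well understood. Write
\[
\gamma_p(\kappa)=\frac{\kappa^4p(p^2-1)}{24},\qquad \alpha_p(\kappa)=\sqrt{\frac{2\gamma_p(\kappa)}{p}}=\kappa^2\sqrt{\frac{p^2-1}{12}}.
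\]
Its Lyapunov exponent is $\gamma_p(\kappa)$. See \cite{BC,XC} for integer $p$, Das and Tsai \cite{DT} for real $p$ and the Dirac delta measure, and Ghosal and Lin \cite{GL} for real $p$ and general data. Huang, L\^e and Nualart \cite{HLN} showed that its growth index is $\alpha_p(\kappa)$ for integer $p$ and compactly supported data, and they also treated exponential tails; see \cite{C3} for $p=3$.

For nonlinear $\rho$, the best bounds known to us combine these results with the moment comparison principle \cite{CFG,JKM,CK20}. They place the exponents in $[\gamma_p(l_\rho),\gamma_p(L_\rho)]$ and the indices in $[\alpha_p(l_\rho),\alpha_p(L_\rho)]$. These intervals reduce to points only if $|\rho(u)/u|$ is constant. Moment bounds for sublinear $\rho$ are given in \cite{CX}.

In this paper we close these gaps. We first show that the moments of every real order $p>1$ grow at a rate governed by the slope of $\rho$ at infinity alone. This gives the bounds of \cite[Theorem 2.4]{CD} their optimal exponential rate. We then prove that $\ul\lambda(p)=\ol\lambda(p)$ under the hypotheses of Conus and Khoshnevisan, for every real $p>1$ and every $\mu\in\MH$.

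When $\rho$ is asymptotically linear, we determine the common value. One might expect it to depend only on the slope at infinity as well. For rapidly decaying data this is true precisely when $p\le2$. For $p>2$, it can pay for a peak to travel first at moderate height, where the nonlinearity is felt, and to grow afterwards. This resembles anomalous spreading in reducible branching random walks and reaction--diffusion systems \cite{WLL,Big}.

The main tool is a Harnack inequality for moments (Proposition \ref{P:Har}). It compares \eqref{SHE} with the Anderson model over one long time step, with an additive error that does not depend on the initial condition, so that it can be iterated. The only input from integrable probability is the theorem of Das and Tsai.

The results are stated in Section \ref{S:main}. The moment estimates are proved in Section \ref{S:mom} and the statements on growth indices in Section \ref{S:ind}. Two elementary lemmas are left to the Appendix.

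\section{Main results}\label{S:main}

Let $G(t,x)=G_t(x)=(2\pi t)^{-1/2}e^{-x^2/(2t)}$, $J_0(t,x)=(G_t*\mu)(x)$ and $I_y=[y,y+1]$. We write $\|\cdot\|_p$ for the $L^p(\Omega)$-norm and $\E[X;A]$ for $\E[X1_A]$. The slopes of $\rho$ at infinity are
\[
\ul\sigma=\liminf_{|u|\to\infty}|\rho(u)/u|,\qquad \ol\sigma=\limsup_{|u|\to\infty}|\rho(u)/u|.
\]
If they agree, we call $\rho$ \emph{asymptotically linear} and denote the common value by $\sigma_\infty$. Throughout, $p>1$ is real and $\mu\in\MH$.

\subsection{Moments}

\begin{theorem}[Moments and Lyapunov exponents]\label{T:mom}
\begin{enumerate}
\item[(1)] For each $\varepsilon>0$ there is $C=C(\rho,p,\varepsilon)$ such that for all $t>0$ and $x\in\R$,
\[
\|u(t,x)\|_p\le C\big(1+(G_t*|\mu|)(x)\big)\,e^{t(\gamma_p(\ol\sigma)/p+\varepsilon)}.
\]
\item[(2)] Suppose that $l_\rho>0$, and that $\mu\ne0$ or $\rho(0)\ne0$. Then $\ul m_p(x)\ge\gamma_p(\ul\sigma)$ for all $x$.
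\item[(3)] Suppose in addition that $\rho$ is asymptotically linear and that $\int e^{-b|x|}|\mu|(\ud x)<\infty$ for all $b>0$. Then for all $x$,
\[
\lim_{t\to\infty}\frac1t\log\E|u(t,x)|^p=\frac{\sigma_\infty^4\,p(p^2-1)}{24}.
\]
\end{enumerate}
\end{theorem}

Neither $\mu\ge0$ nor $\rho(0)=0$ is required. In particular, (3) covers the quasi-linear case $\rho(u)^2=\kappa^2(\varsigma^2+u^2)$ of \cite{CD}.

\subsection{Growth indices}

In this subsection $\rho(0)=0$. The decay rate of $\mu$ is
\[
\beta=\sup\Big\{b>0:\int e^{b|x|}|\mu|(\ud x)<\infty\Big\}\in[0,\infty].
\]

\begin{theorem}[Equality of the indices]\label{T:gap}
The equality $\ul\lambda(p)=\ol\lambda(p)$ holds:
\begin{enumerate}
\item[(1)] for all $p>1$, if $l_\rho>0$;
\item[(2)] for all $p>1$, if $\beta>0$ and either $\ul\sigma>0$ or $\ol\sigma=0$;
\item[(3)] for all but countably many $p>1$, if $\beta>0$.
\end{enumerate}
\end{theorem}

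Some hypothesis is needed: if $\mu(\ud x)=\ud x$ and $\rho(1)=0$, then $u\equiv1$, $\ul\lambda(p)=0$ and $\ol\lambda(p)=\infty$. When the indices agree, we write $\lambda(p)$ for both.

\begin{theorem}[Universal bounds]\label{T:univ}
Suppose that $l_\rho>0$ and $\mu\ne0$. Then $\lambda(p)\ge\alpha_p(\ul\sigma)$. Moreover:
\begin{enumerate}
\item[(1)] if $p\le2$ and $\beta\ge p\,\alpha_p(\ol\sigma)$, then $\lambda(p)\le\alpha_p(\ol\sigma)$;
\item[(2)] if $p\ge2$ and $\beta\ge\ol\sigma^2p\sqrt{(p+1)/12}$, then $\lambda(p)\le\ol\sigma^2p\sqrt{(p+1)/48}$.
\end{enumerate}
In particular, if $\rho$ is asymptotically linear and $\mu$ has compact support, then
\[
\lambda(p)=\sigma_\infty^2\sqrt{(p^2-1)/12}\qquad\text{for }1<p\le2.
\]
\end{theorem}

To give the value for all $p$ and all $\beta>0$, we introduce
\begin{equation}\label{defH}
H_q(\theta;\kappa)=\gamma_q(\kappa)+\frac{\theta^2}{2q},\qquad S(\theta;\kappa)=\min\{H_q(\theta;\kappa):q\ge1,\ q\beta\ge\theta\},
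\end{equation}
and, with $U(t,x)=\int_{I_x}|u(t,y)|\,\ud y$ and $\delta>0$,
\[
\Sigma_\delta(\theta)=\limsup_{t\to\infty}\frac1t\log\sup_{x\in\R}e^{\theta|x|}\,\E\big[U(t,x);\,U(t,x)\ge\delta\big].
\]
The function $\Sigma_\delta$ records how far mass of height at least $\delta$ travels. It does not involve $p$. When $\mu\ge0$ the solution is nonnegative, so only the values of $\rho$ on $[0,\infty[$ matter, and we may take $\rho$ odd.

\begin{theorem}[Value of the index]\label{T:val}
Suppose that $\rho$ is asymptotically linear, $l_\rho>0$, $\mu\ge0$, $\mu\neq0$ and $\beta>0$. Put $\theta_p^*=p\,\alpha_p(\sigma_\infty)$.
\begin{enumerate}
\item[(1)] For every $\delta>0$,
\begin{equation}\label{formula}
\lambda(p)=\frac{\gamma_p(\sigma_\infty)}{\theta_p}+\frac{\theta_p}{2p},\qquad\text{where }\theta_p=\sup\{\theta\in\,]0,\theta_p^*]:\Sigma_\delta(\theta)\le H_p(\theta;\sigma_\infty)\}.
\end{equation}
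\item[(2)] Suppose that $\sigma_0=\lim_{u\downarrow0}|\rho(u)|/u$ exists and that $L_\rho=\max(\sigma_0,\sigma_\infty)$. Then \eqref{formula} holds with $\Sigma_\delta(\theta)$ replaced by the explicit function $S(\theta;\sigma_0)$.
\end{enumerate}
\end{theorem}

Part (2) applies whenever $|\rho(u)|/u$ is monotone on $]0,\infty[$, and hence to convex and to concave $|\rho|$. For $\rho(u)=\kappa u$ it gives $\theta_p=p\min(\beta,\alpha_p(\kappa))$, in agreement with \cite[Proposition 2.14]{CD} and \cite{HLN}. It also shows that both bounds in Theorem \ref{T:univ} are attained when $p>2$.

\begin{corollary}\label{C:ends}
In the setting of Theorem \ref{T:val}(2), let $\beta=\infty$ and $p>2$. Then
\[
\lambda(p)=\begin{cases}\sigma_\infty^2\sqrt{(p^2-1)/12},&\text{if }\sigma_0\le\sigma_\infty,\\[2pt] \sigma_\infty^2\,p\sqrt{(p+1)/48},&\text{if }\sigma_0^4\ge\sigma_\infty^4\,p^2(p+1)/2.\end{cases}
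\]
\end{corollary}

\begin{example}[Delta initial data]
Let $\mu=\delta_0$ and $\rho(u)=\min(3u,u+1)$ for $u\ge0$. The Lyapunov exponents of all orders $p>1$, and the index $\lambda(2)=1/2$, are those of the model $\rho(u)=u$. However, $\lambda(3)=\sqrt3/2$, whereas the linear model has $\lambda(3)=\sqrt{2/3}$.
\end{example}

The next two propositions show that the hypotheses above cannot simply be dropped. By the first, the slopes at $0$ and $\infty$ do not determine $\lambda(p)$ in general when $p>2$. By the second, Theorem \ref{T:mom}(3) fails without asymptotic linearity. It also shows that Theorem \ref{T:gap} fails for the variant of $\ul\lambda(p)$ used in \cite{HLN}, which has $\liminf$ in place of $\limsup$.

\begin{proposition}\label{P:bump}
Let $p>2$, $\sigma>0$ and $\mu=\delta_0$. There is a Lipschitz $\rho$ with $l_\rho>0$, equal to $\sigma u$ outside a compact subset of $]0,\infty[$, such that $\lambda(p)>\alpha_p(\sigma)$.
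\end{proposition}

\begin{proposition}\label{P:osc}
Let $0<l<L$, $1<p\le2$ and $\mu(\ud x)=1_{I_0}(x)\ud x$. There is a Lipschitz $\rho$ with $l\le\rho(u)/u\le L$ such that $\ul m_p(0)=\gamma_p(l)$, $\ol m_p(0)=\gamma_p(L)$ and $\lambda(p)=\alpha_p(L)$, while the $\liminf$ variant of $\ul\lambda(p)$ equals $\alpha_p(l)$.
\end{proposition}

\begin{remark}
We do not know whether the exceptional set in Theorem \ref{T:gap}(3) is always empty. By part (2), it can be nonempty only if $\ul\sigma=0<\ol\sigma$, a case outside the setting of \cite{CoKh}. We also have no closed form for $\Sigma_\delta$ in general, and we do not treat the other L\'evy generators allowed in \cite{CoKh}.
\end{remark}

\section{Proof of the moment estimates}\label{S:mom}

Let $(\F_t)$ be the filtration of $W$, and write
\[
(G\star X\dot W)(t,x)=\iint_{[0,t]\times\R}G(t-s,x-y)X(s,y)\,W(\ud s,\ud y).
\]
We use the Markov property freely: given $\F_s$, the field $u(s+\cdot,\cdot)$ solves \eqref{SHE} with initial condition $u(s,y)\ud y$, which belongs to $\MH$ a.s.

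\subsection{Linear equations with random coefficients}

Call a predictable field $w$ \emph{moderate} if there is a nonnegative $\zeta\in\MH$ such that, for all $k\ge2$ and $T>0$, $\|w(t,x)\|_k\le C_{k,T}(G_t*\zeta)(x)$ on $]0,T]\times\R$.

\begin{lemma}\label{L:lin}
Let $a$ be predictable with $|a|\le L$, and let $k\ge2$ and $T>0$. Below, $t\le T$ and $C=C(k,L,T)$.
\begin{enumerate}
\item[(i)] The equation $w=J_0+G\star(aw)\dot W$ has a unique moderate solution, and $\|w(t,x)\|_k\le C(G_t*|\mu|)(x)$.
\item[(ii)] Suppose that $w'=J_0+G\star(aw'+r)\dot W$ is moderate, and that $\|r(s,y)\|_k\le s^{-1/8}(G_s*\zeta)(y)$ for $s\le T$, with $0\le\zeta\in\MH$. Then $\|w'(t,x)-w(t,x)\|_k\le C(G_t*\zeta)(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a nonzero $\zeta\ge0$, put $[X](t)=\sup_x\|X(t,x)\|_k/(G_t*\zeta)(x)$. The Burkholder--Davis--Gundy and Minkowski inequalities and Lemma \ref{A:heat} give
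\begin{equation}\label{bdg}
[G\star X\dot W](t)^2\le C\int_0^t\big(s^{-1/2}+(t-s)^{-1/2}\big)[X](s)^2\,\ud s.
\end{equation}
By H\"older's inequality with exponents $3/2$ and $3$, it follows that $[G\star X\dot W](t)^6\le C\int_0^t[X](s)^6\ud s$. Picard iteration and Gronwall's lemma now give (i).

For (ii), the term $r$ contributes at most a constant to \eqref{bdg}. Gronwall's lemma then gives the claim, provided that $[w'-w]$ is bounded. To ensure this, replace $\zeta$ by $\zeta+\varepsilon\zeta'$, where $\zeta'$ is a measure for which $w'-w$ is moderate, and let $\varepsilon\downarrow0$ at the end.
\end{proof}

The same iteration, with $\zeta=|\mu|+\ud x$, shows that the solution $u$ of \eqref{SHE} is moderate.

Let $Z^\kappa_\mu$ denote the solution of the Anderson model with parameter $\kappa>0$ and initial condition $\mu$. The next lemma is a version, for random coefficients, of the comparison principles in \cite{CFG,JKM,CK20}. For constant coefficients, the device of averaging over an independent copy of the noise appears in \cite{Le}.

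\begin{lemma}\label{L:jen}
Let $w=J_0+G\star X\dot W$, where $w$ and $X$ are moderate. On an extension of the probability space there is a $\sigma$-field $\mathcal G$ with the following property.
\begin{enumerate}
\item[(i)] If $|X|\le\kappa|w|$, then $w=\E[Z\mid\mathcal G]$ for a copy $Z$ of the field $Z_\mu^\kappa$.
\item[(ii)] If $|X|\ge\kappa|w|$, then the field $\E[w\mid\mathcal G]$ is a copy of $Z_\mu^\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W'$ be an independent white noise. For a predictable $c$ with $|c|\le1$, set $s=\sqrt{1-c^2}$ and
\[
\dot W_1=c\dot W+s\dot W',\qquad \dot W_2=s\dot W-c\dot W'.
\]
By L\'evy's characterization, $W_1$ and $W_2$ are independent white noises for the joint filtration. For any such pair, conditioning on the first noise annihilates stochastic integrals against the second and commutes with stochastic integrals against the first. This is immediate for elementary integrands and extends by the It\^o isometry.

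(i) Take $c=X/(\kappa w)$, with $c=0$ where $w=0$. Let $Z$ be the Anderson model driven by $W_1$, and let $\mathcal G=\sigma(W)$. Since $c$ is $\mathcal G$-measurable, $\E[Z\mid\mathcal G]$ solves the linear equation with coefficient $\kappa c$ and noise $W$. So does $w$, and Lemma \ref{L:lin}(i) identifies them.

(ii) Take $c=\kappa w/X$, with $c=1$ where $X=0$. Then $X\dot W=\kappa w\dot W_1+sX\dot W_2$. With $\mathcal G=\sigma(W_1)$, the field $\E[w\mid\mathcal G]$ solves the Anderson model driven by $W_1$.
\end{proof}

\subsection{Estimates for the Anderson model}

Fix $\kappa>0$ and let $Z(t,x;s,y)>0$ be the Green's function of the Anderson model. We use the following facts from \cite[Section 2 and Appendix A]{AJRS}.
\begin{itemize}
\item One has $Z_\mu^\kappa(t,x)=\int Z(t,x;0,y)\mu(\ud y)$.
\item The kernels $Z(t,\cdot\,;s,\cdot)$ satisfy the Chapman--Kolmogorov identity, depend only on the noise in $[s,t]$, have mean $G(t-s,x-y)$, and are stationary in time.
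\item By shift and shear invariance, the law of the field $Y_t(x,y)=Z(t,x;0,y)/G(t,x-y)$ is invariant under all translations of $(x,y)\in\R^2$.
\end{itemize}
Put $A_q^\kappa(t)=\|Y_t(0,0)\|_q$ and $\ol Y_t=\int_{I_0}\int_{I_0}Y_t(x,y)\ud x\ud y$. Note that $A_1^\kappa=1$. Theorem 1.1(a) of Das and Tsai \cite{DT}, after scaling, states that
\begin{equation}\label{DT}
\lim_{t\to\infty}t^{-1}\log A_q^\kappa(t)=\gamma_q(\kappa)/q,\qquad q\ge1.
\end{equation}
By Minkowski's and Jensen's inequalities, any $w$ as in Lemma \ref{L:jen}(i) satisfies
\begin{equation}\label{mink}
\|w(t,x)\|_q\le A_q^\kappa(t)\,(G_t*|\mu|)(x),\qquad q\ge1.
\end{equation}
Also, for a copy of $\ol Y_t$,
\begin{equation}\label{box}
\int_{I_x}\int_{I_y}Z(s+t,x';s,y')\,\ud y'\ud x'\ge G(t,|x-y|+1)\,\ol Y_t.
\end{equation}
The following lemma is close to the results of \cite{GL}.

\begin{lemma}\label{L:avg}
For all $q\ge1$, $\lim_{t\to\infty}t^{-1}\log\|\ol Y_t\|_q=\gamma_q(\kappa)/q$.
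\end{lemma}

\begin{proof}
Clearly $\|\ol Y_t\|_q\le A_q^\kappa(t)$. For the converse, split $Z(t+2,0;0,0)$ at the times $1$ and $t+1$. Condition on the middle factor and apply Minkowski's inequality to the two outer ones. This gives
\[
G(t+2,0)A_q^\kappa(t+2)\le A_q^\kappa(1)^2\,G(t,0)\,\Big\|\iint G_1(x)G_1(y)Y_t(x,y)\,\ud x\ud y\Big\|_q.
\]
Cutting $\R^2$ into unit squares and using stationarity bounds the last norm by $C\|\ol Y_t\|_q$. Now apply \eqref{DT}.
\end{proof}

Since $\mu$ may be signed, we measure its size near $y$ through $J_0$:
\[
X_y=\Big(\int_0^1\!\int_{I_y}J_0(s,z)^2\,\ud z\ud s\Big)^{1/2},\qquad N_y(\mu)=\sum_{j\in\mathbb Z}e^{-j^2/16}X_{y+j}.
\]
Each $X_y$ is finite, and $N_y(\mu)>0$ unless $\mu=0$. If $\mu\ge0$, then $N_y(\mu)\ge c\,\mu(I_y)$ for a universal $c>0$.

\begin{lemma}\label{L:N}
\begin{enumerate}
\item[(i)] There is $C=C(\rho,p)$ such that $\|u(2,y)\|_p\le C(N_y(\mu)+|\rho(0)|)$.
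\item[(ii)] Given $\kappa,\varepsilon>0$ and $v\ge0$, there is $T_0$, independent of $\mu$, such that
\[
\|Z_\mu^\kappa(T,x)\|_p\ge e^{T(\gamma_p(\kappa)/p-v^2/2-\varepsilon)}N_y(\mu)\qquad\text{for }T\ge T_0,\ |x-y|\le vT.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Theorem 2.4(3) of \cite{CD}, for an even integer $k\ge p$, together with the formula for the kernel $\mathcal K$ in Proposition 2.2 there, gives
\[
\|u(2,y)\|_k^2\le C\Big(\rho(0)^2+J_0(2,y)^2+\int_0^2\frac{\ud s}{\sqrt{2-s}}\,\big(G_{1-s/2}*J_0(s,\cdot)^2\big)(y)\Big).
\]
For $s\in[1,2]$, use $J_0(s,\cdot)^2\le G_{s-s'}*J_0(s',\cdot)^2$ and average over $s'\in[0,1/2]$. All heat kernels that then occur have time parameter in $[1/2,2]$. The last two terms are therefore at most
\[
C\int_0^1\!\!\int e^{-(y-z)^2/4}J_0(s,z)^2\,\ud z\ud s\le C\sum_je^{-j^2/8}X_{y+j}^2\le CN_y(\mu)^2.
\]

(ii) Let $T\ge35$, fix $z$ with $X_z>0$, and set $f=J_01_{[0,1]\times I_z}/X_z$. Then $W(f)$ is standard Gaussian and independent of the $\sigma$-field $\mathcal G$ generated by the noise in $[2,T-1]$. By the It\^o isometry,
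\[
\E[W(f)Z_\mu^\kappa(1,z')]=\kappa\iint G(1-s,z'-w)J_0(s,w)f(s,w)\,\ud s\ud w.
\]
Split $Z_\mu^\kappa(T,x)$ at the times $1$, $2$ and $T-1$. Then
\[
\E[W(f)Z_\mu^\kappa(T,x)\mid\mathcal G]=\kappa\iint\xi(s,w)J_0(s,w)f(s,w)\,\ud s\ud w,
\]
where
\[
\xi(s,w)=\iint G_1(x-x')\,Z(T-1,x';2,z')\,G_{2-s}(z'-w)\,\ud x'\ud z'.
\]
Now $J_0f\ge0$ has integral $X_z$. On its support, \eqref{box} gives $\xi\ge c\,G(T-3,|x-z|+1)\ol Y_{T-3}$. Since $p>1$, the conditional H\"older inequality yields
\[
\|Z_\mu^\kappa(T,x)\|_p\ge c\,G(T-3,|x-z|+1)\,\|\ol Y_{T-3}\|_p\,X_z,
\]
with $c=c(\kappa,p)>0$. Take $z=y+j$. For $|x-y|\le vT$,
\[
\frac{(|x-z|+1)^2}{2(T-3)}\le\frac{v^2T}{2}+\frac{j^2}{32}+C_v(1+|j|).
\]
Multiplying the resulting bound on $X_{y+j}$ by $e^{-j^2/16}$ and summing over $j$, we get
\[
N_y(\mu)\le C\sqrt T\,e^{v^2T/2}\,\|Z_\mu^\kappa(T,x)\|_p\big/\|\ol Y_{T-3}\|_p.
\]
Lemma \ref{L:avg} completes the proof.
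\end{proof}

\subsection{Proof of Theorem \ref{T:mom}}

\begin{proposition}\label{P:Har}
In the following statements, the constants and the thresholds for $T$ do not depend on $\mu$, $t$, $x$ or $y$.
\begin{enumerate}
\item[(a)] If $\kappa>\ol\sigma$ and $T>0$, then $\|u(T,x)\|_p\le A_p^\kappa(T)(G_T*|\mu|)(x)+C_T$.
\item[(b)] Let $0<\kappa<\ul\sigma$, $v\ge0$ and $\varepsilon>0$. For $T$ large enough, $t\ge2$ and $|x-y|\le vT$,
\[
\|u(t+T,x)\|_p\ge e^{T(\gamma_p(\kappa)/p-v^2/2-\varepsilon)}\|u(t,y)\|_p-C_T.
\]
\item[(c)] Let $l_\rho>0$ and $c=\gamma_p(l_\rho)/(2p)$. For $T$ large enough, $\|u(T,x)\|_p\ge e^{cT}N_x(\mu)$. If also $\rho(0)=0$, then $\|u(t+T,x)\|_p\ge e^{cT}\|u(t,x)\|_p$ for $t\ge2$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a) and (b), choose $K$ so large that $|\rho(z)/z|\le\kappa$, respectively $|\rho(z)/z|\ge\kappa$, for $|z|>K$. Put $a=\rho(u)/u$ where $|u|>K$, and $a=\kappa$ elsewhere. Both $a$ and $r=\rho(u)-au$ are bounded by constants that depend only on $\rho$ and $\kappa$. Let $w$ be as in Lemma \ref{L:lin}(i). Part (ii) of that lemma, with $\zeta$ a multiple of Lebesgue measure, gives $\|u(T,x)-w(T,x)\|_p\le C_T$.

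In case (a), $|a|\le\kappa$ and \eqref{mink} applies to $w$. In case (b), $|a|\ge\kappa$, so Lemma \ref{L:jen}(ii) gives
\[
\|u(T+2,x)\|_p\ge\|Z_\mu^\kappa(T+2,x)\|_p-C_{T+2}.
\]
Combining this with both parts of Lemma \ref{L:N}, used with $\varepsilon/2$, proves (b) for $t=2$. For $t>2$, apply that case conditionally on $\F_{t-2}$ and take $L^p$-norms.

For (c), apply Lemma \ref{L:jen}(ii) directly to $u$, with $\kappa=l_\rho$, and argue in the same way. No additive constant appears.
\end{proof}

We shall iterate (b) by means of the following observation. If $B\ge2$ and $C\ge0$, then
\begin{equation}\label{iter}
f_{i+1}\ge Bf_i-C\ \text{ for all }i<n\quad\Longrightarrow\quad f_n\ge B^n(f_0-C).
\end{equation}
Indeed, $f_{i+1}-C\ge B(f_i-C)$.

\begin{lemma}\label{L:grow}
Suppose that $l_\rho>0$, $0\le v<\alpha_p(\ul\sigma)$ and $\varepsilon,\delta>0$. There is $\tau_0$, independent of $\mu$ and $y$, such that whenever $N_y(\mu)\ge\delta$,
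\[
\|u(\tau,x)\|_p\ge N_y(\mu)\,e^{\tau(\gamma_p(\ul\sigma)/p-v^2/2-\varepsilon)}\qquad\text{for }\tau\ge\tau_0,\ |x-y|\le v\tau.
\]
\end{lemma}

\begin{proof}
Let $g=\gamma_p(\ul\sigma)/p-v^2/2>0$. We may assume that $\varepsilon<g$. Choose $\kappa<\ul\sigma$, $v'>v$ and $T$ so that Proposition \ref{P:Har}(b) holds for displacements up to $v'T$, with factor $B=e^{T(g-\varepsilon/2)}\ge2$ and constant $C$. By Proposition \ref{P:Har}(c), there is $t_0\ge2$ such that
\[
\|u(t,y)\|_p\ge(1+C/\delta)N_y(\mu)\ge N_y(\mu)+C\qquad\text{for }t\ge t_0.
\]
Write $\tau=t+nT$ with $t\in[t_0,t_0+T[$. For large $\tau$ we have $v\tau\le v'nT$, so we can go from $y$ to $x$ in $n$ equal admissible steps. By \eqref{iter}, $\|u(\tau,x)\|_p\ge B^nN_y(\mu)$, and $B^n\ge e^{\tau(g-\varepsilon)}$ for large $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:mom}]
(1) By \eqref{DT}, choose $\kappa>\ol\sigma$ and $T$ with $A_p^\kappa(T)\le B:=e^{T(\gamma_p(\ol\sigma)/p+\varepsilon)}$. Proposition \ref{P:Har}(a), the Markov property and Minkowski's inequality give
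\[
\|u(t+T,\cdot)\|_p\le B\,G_T*\|u(t,\cdot)\|_p+C_T.
\]
For $t\le T$, Lemma \ref{L:lin} gives $\|u(t,\cdot)\|_p\le C(1+G_t*|\mu|)$. Since $B>1$, the claim follows by induction and the semigroup property.

(2) If $\mu\ne0$, apply Lemma \ref{L:grow} with $v=0$. If $\mu=0$ and $\rho(0)\ne0$, then $|\rho|$ is bounded away from zero, so $u(1,\cdot)$ is nonzero with positive probability. Hence $P(N_x(u(1,\cdot))\ge\delta)>0$ for some $\delta>0$, and we apply the lemma conditionally on $\F_1$.

(3) For $t\ge1$ and $b>0$,
\begin{equation}\label{gauss}
G(t,z)\le e^{b^2t/2-b|z|}.
\end{equation}
So $G_t*|\mu|(x)$ grows subexponentially in $t$, and (1) and (2) give the limit.
\end{proof}

\section{Upper and lower bounds on growth indices}\label{S:ind}

Throughout this section $\rho(0)=0$. Then \eqref{mink} applies to $u$ with $\kappa=L_\rho$. Together with \eqref{gauss}, it gives
\begin{equation}\label{apriori}
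\|u(t,x)\|_q\le C_b\,A_q^{L_\rho}(t)\,e^{b^2t/2-b|x|}\qquad\text{for }q\ge1,\ t\ge1,\ 0<b<\beta.
\end{equation}
Since $\E[U;U\ge\delta]\le\delta^{1-q}\E U^q$, we may take $b=\theta/q$ to obtain
\begin{equation}\label{Sig}
\Sigma_\delta(\theta)\le H_q(\theta;L_\rho)\quad\text{if }\theta<q\beta;\qquad\text{in particular, }\Sigma_\delta(\theta)\le\theta^2/2\quad\text{if }\theta<\beta.
\end{equation}
We also use the comparison principle \cite{Mu,CK17,CH}: if $\mu_1\le\mu_2$ in $\MH$, then the corresponding solutions satisfy $u_1\le u_2$ a.s.

\subsection{Proof of the lower bounds}

In this subsection $\mu\ge0$, $\mu\ne0$ and $\beta>0$. We first show that mass of moderate height far from the origin produces high peaks there.

\begin{proposition}\label{P:low}
Suppose that $l_\rho>0$, $0<\theta<p\,\alpha_p(\ul\sigma)$, and $\Sigma_\delta(\theta)>H_p(\theta;\ul\sigma)$ for some $\delta>0$. Then $\ul\lambda(p)\ge H_p(\theta;\ul\sigma)/\theta$.
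\end{proposition}

\begin{proof}
Put $\alpha=H_p(\theta;\ul\sigma)/\theta$ and $v=\theta/p<\alpha_p(\ul\sigma)$. Then
\[
\gamma_p(\ul\sigma)-pv^2/2=\theta(\alpha-v)>0.
\]
Fix $\alpha'\in\,]v,\alpha[$. By hypothesis, there are arbitrarily large $s$ and points $y$ with
\[
\E[U(s,y);U(s,y)\ge\delta]\ge e^{\theta(\alpha s-|y|)}.
\]
The left side is at most $\mu(\R)$, so $|y|\ge\alpha s-C$. Hence $\tau=(|y|-\alpha's)/(\alpha'-v)$ tends to infinity with $s$. The point $x=y+v\tau\,\mathrm{sgn}(y)$ satisfies $|x|=\alpha'(s+\tau)$.

Apply Lemma \ref{L:grow} conditionally on $\F_s$, on the event $\{U(s,y)\ge\delta\}$. There $N_y(u(s,\cdot))\ge cU(s,y)\ge c\delta$, so
\[
\E\,u(s+\tau,x)^p\ge c^p\delta^{p-1}e^{\theta(\alpha s-|y|)}e^{\theta(\alpha-v)\tau-p\varepsilon\tau}=c^p\delta^{p-1}e^{\theta(\alpha-\alpha')(s+\tau)-p\varepsilon\tau}.
\]
Taking $\varepsilon$ small shows that $\Lambda_p(\alpha')>0$.
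\end{proof}

Next we bound $\Sigma_\delta$ from below, using only the behavior of $\rho$ at small heights.

\begin{lemma}\label{L:small}
Fix $\kappa,L,\delta_0,\eta>0$, $v\ge0$ and $q>1$. Let $\varphi(r)=\gamma_r(\kappa)-rv^2/2$, let $0\le h<\varphi'(q)$, and put
\[
g=\varphi(q)-(q-1)\varphi'(q)-\eta.
\]
There are $T>0$ and $\delta,c\in\,]0,1[$, depending only on these parameters, with the following property. Suppose that $b\in\,]0,\delta]$, $L_\rho\le L$, and $|\rho(z)|\ge\kappa z$ for $cb\le z\le\delta_0$. Then for every nonnegative $\mu\in\MH$ with $m:=\mu(I_y)\ge b$, and $x=y\pm vT$,
\[
\E\big[U(T,x);\,U(T,x)\ge be^{hT}\big]\ge me^{gT}.
\]
\end{lemma}

\begin{proof}
By the comparison principle, we may assume that $\mu$ is carried by $I_y$. Let $Y=G(1,1)G(T-1,vT+1)\ol Y_{T-1}$. By Lemma \ref{L:avg}, $T^{-1}\log\E Y^r\to\varphi(r)$ for $r\ge1$. By Lemma \ref{A:tilt}, we can therefore fix $T$ with $\E(Y-e^{hT})_+\ge2e^{gT}$. Averaging over the noise in $[0,1]$ and using \eqref{box} and Jensen's inequality, we get
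\begin{equation}\label{pamsmall}
\E\Big(\int_{I_x}Z_\mu^\kappa(T,z)\,\ud z-me^{hT}\Big)_+\ge2me^{gT}.
\end{equation}
Since $u$ and $Z_\mu^\kappa$ have the same mean, $\E U(T,x)\ge2me^{gT}$. This proves the claim when $m\ge Kb$, where $K=e^{(h-g)T}$, because the event $\{U(T,x)<be^{hT}\}$ contributes at most $be^{hT}\le me^{gT}$.

Now let $b\le m\le K\delta$. Put $a=\rho(u)/u$ where $cb\le u\le\delta_0$, and $a=\kappa$ elsewhere. Then $|a|\ge\kappa$, and $r=\rho(u)-au$ satisfies $|r|\le C(cb+u^{5/4})$. Lemma \ref{L:lin}(i) and the bound $J_0(s,\cdot)\le ms^{-1/2}$ give
\[
\|r(s,z)\|_2\le C\big(cb+m^{1/4}s^{-1/8}J_0(s,z)\big).
\]
Let $w$ solve the linear equation with coefficient $a$. By Lemma \ref{L:lin}(ii),
\[
\int_{I_x}\|u(T,z)-w(T,z)\|_2\,\ud z\le C(cb+m^{5/4})\le Cm\big(c+(K\delta)^{1/4}\big).
\]
This is at most $me^{gT}$ if $c$ and $\delta$ are small. By Lemma \ref{L:jen}(ii), the inequality \eqref{pamsmall} also holds with $w$ in place of $Z_\mu^\kappa$. Hence $\E(U(T,x)-me^{hT})_+\ge me^{gT}$, which implies the claim because $m\ge b$.
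\end{proof}

By the Markov property, the lemma can be applied successively at the levels $be^{ihT}$. If its hypothesis on $\rho$ holds at these levels, $\mu(I_y)\ge b$ and $be^{nhT}\le\delta$, then
\begin{equation}\label{chain}
\E\big[U(nT,x);\,U(nT,x)\ge be^{nhT}\big]\ge be^{ngT}\qquad\text{for }x=y\pm nvT.
\end{equation}

\begin{proposition}\label{P:S}
If $|\rho(z)|\ge\kappa z$ for all small $z>0$, where $\kappa>0$, then $\sup_{\delta>0}\Sigma_\delta(\theta)\ge S(\theta;\kappa)$ for all $\theta>0$.
\end{proposition}

\begin{proof}
Let $q_*$ attain the minimum in \eqref{defH}. Put $v=\theta/q_*$ and let $\varphi$ be as in Lemma \ref{L:small}. Then
\[
S(\theta;\kappa)=\varphi(q_*)+\theta v,\qquad h_*:=\varphi'(q_*)=\partial_qH_q(\theta;\kappa)\big|_{q=q_*}\ge0.
\]
Since $\varphi$ is strictly convex, the lemma applies to any $q>q_*$ and $h\in[0,h_*]$. As $q\downarrow q_*$ and $\eta\downarrow0$, we have $g\to\varphi(q_*)-(q_*-1)h_*$.

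\emph{Case 1: $(q_*-1)h_*=0$.} Take $h=0$. Choose $y$ with $\mu(I_y)>0$ and let $b=\min(\delta,\mu(I_y))$. Then \eqref{chain} gives $\Sigma_b(\theta)\ge g+\theta v$, and this tends to $S(\theta;\kappa)$.

\emph{Case 2: $q_*>1$ and $h_*>0$.} The constraint $q\beta\ge\theta$ must be active, so $\beta<\infty$ and $q_*=\theta/\beta$. Take $h=h_*$ and $\beta'>\beta$. By the definition of $\beta$, there are integers $y$ with $|y|$ arbitrarily large and $\mu(I_y)\ge b:=e^{-\beta'|y|}$. Let $n$ be the largest integer with $be^{nhT}\le\delta$, so that $\beta'|y|=nhT+O(1)$. Use \eqref{chain} with $|x|=|y|+nvT$ to obtain
\[
\Sigma_{\delta e^{-hT}}(\theta)\ge\theta h/\beta'+\theta v-h+g.
\]
As $\beta'\downarrow\beta$, $q\downarrow q_*$ and $\eta\downarrow0$, the right side tends to
\[
q_*h+\theta v-h+\varphi(q_*)-(q_*-1)h=S(\theta;\kappa).\qedhere
\]
\end{proof}

\subsection{Proof of the upper bounds}

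We shall use the inequality
\begin{equation}\label{weight}
(G_T*e^{-b|\cdot|})(x)\le2e^{b^2T/2}e^{-b|x|},\qquad b\ge0.
\end{equation}

\begin{proposition}\label{P:up}
If $\beta>0$, then for all $\theta,\delta>0$,
\[
\ol\lambda(p)\le\max\big(H_p(\theta;\ol\sigma),\Sigma_\delta(\theta)\big)\big/\theta.
\]
\end{proposition}

\begin{proof}
We may assume that the maximum is finite. Fix $H$ larger than it and $\eta\in\,]0,1[$. Put $\theta'=(1-\eta)\theta$, $b=\theta'/p$ and
\[
M(t)=\sup_xe^{b|x|}\,\|(U(t,x)-\delta)_+\|_p.
\]
By \eqref{DT}, choose $\kappa>\ol\sigma$ and $T$ such that $A=A_p^\kappa(T)$ satisfies $8(A+1)e^{b^2T/2}\le e^{HT/p}$. Choose $t_1\ge1$ such that $\E[U(t,x);U(t,x)\ge\delta]\le e^{Ht-\theta|x|}$ for all $t\ge t_1$ and all $x$. With $k=(p-1+\eta)/\eta$, H\"older's inequality gives, for any event $F$ and $t\ge t_1$,
\begin{equation}\label{hold}
\E[(U(t,x)-\delta)_+^p;F]\le e^{Ht-\theta'|x|}\,\E[U(t,x)^k;F]^\eta.
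\end{equation}
Taking $F=\Omega$ and using \eqref{apriori} shows that $M$ is bounded on $[t_1,t_1+T]$.

Fix $t\ge t_1$ and $x$, and let $V=(G_T*U(t,\cdot))(x)$. Proposition \ref{P:Har}(a) and \eqref{mink}, integrated over $I_x$, give
\[
\E[U(t+T,x)^p\mid\F_t]^{1/p}\le AV+C_T,\qquad \E[U(t+T,x)^k\mid\F_t]\le CV^k.
\]
Let $F=\{V\le\max(2\delta,C_T)\}$. By the second inequality and \eqref{hold},
\[
\E[(U(t+T,x)-\delta)_+^p;F]\le Ce^{Ht-\theta'|x|}.
\]
On the complement of $F$, Jensen's inequality gives
\[
AV+C_T\le2(A+1)(V-\delta)_+\le2(A+1)\big(G_T*(U(t,\cdot)-\delta)_+\big)(x).
\]
By Minkowski's inequality and \eqref{weight}, it follows that
\[
M(t+T)\le\tfrac12e^{HT/p}M(t)+Ce^{Ht/p}.
\]
Therefore $M(t)\le Ce^{Ht/p}$ for all $t\ge t_1$.

Now $U^p\le2^p(U-\delta)_+^p+(2\delta)^{p-1}U$. Using \eqref{apriori} with $q=1$, we get, for any $b_0\in\,]0,\beta[$,
\[
\E\,U(t,x)^p\le C\big(e^{Ht-\theta'|x|}+e^{b_0^2t/2-b_0|x|}\big).
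\]
Since $G_1*|u(t,\cdot)|\le C\,G_2*U(t,\cdot)$, the Markov property, \eqref{mink} and \eqref{weight} give the same bound for $\E|u(t+1,x)|^p$. If $\alpha>H/\theta'$, we choose $b_0<2\alpha$ and conclude that $\Lambda_p(\alpha)<0$. Finally, let $\eta\downarrow0$ and let $H$ decrease to the maximum.
\end{proof}

When the slope at zero is smaller than $L_\rho$, we need a refinement of \eqref{Sig}.

\begin{proposition}\label{P:tail}
Suppose that $\mu\ge0$, that $\sigma_0$ exists, and that $q\ge p$ and $0<\theta<q\beta$. Then for all $\delta>0$,
\[
\Sigma_\delta(\theta)\le\max\big(H_q(\theta;\sigma_0),H_p(\theta;L_\rho)\big).
\]
\end{proposition}

\begin{proof}
Fix $\kappa>\sigma_0$, $\varepsilon\in\,]0,1[$ and $T>0$, and put $L'=L_\rho/(1-\varepsilon)$. Choose $\delta_0$ with $|\rho(z)|\le\kappa z$ on $[0,\delta_0]$. The level $b>0$ will be chosen small.

\emph{Step 1.} Let $u$ start from a function $f\ge0$, and split $f=f_1+f_2$ with $f_1=\min(f,b)$. Put $a=\rho(u)/u$, with $a=0$ where $u=0$. Let $w_1$ solve the linear equation with coefficient $a1_{\{u\le\delta_0\}}$ and initial condition $f_1$. Then $d=u-w_1$ starts from $f_2$ and has noise coefficient
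\[
ad+a1_{\{u>\delta_0\}}w_1=\tilde ad+r.
\]
Here we take $\tilde a=au/d$ and $r=0$ on the set $\{u>\delta_0,\ |w_1|\le\varepsilon\delta_0\}$, where $d\ge(1-\varepsilon)u$, and we take $\tilde a=a$ elsewhere. Thus $|\tilde a|\le L'$ and $|r|\le L_\rho w_1^2/(\varepsilon\delta_0)$. By Lemma \ref{L:lin}(i), for $s\le T$,
\[
\|r(s,\cdot)\|_{q\vee2}\le C(G_s*f_1)^2\le Cb\,G_s*f_1.
\]
Let $w_2$ solve the linear equation with coefficient $\tilde a$ and initial condition $f_2$. We have $u-w_2=w_1+(d-w_2)$. By Lemma \ref{L:lin}(ii) and \eqref{mink}, we can fix $b$, independently of $f$, so that
\[
\|(u-w_2)(T,\cdot)\|_q\le(A_q^\kappa(T)+1)\,G_T*f_1,\qquad\|w_2(T,\cdot)\|_p\le A_p^{L'}(T)\,G_T*f_2.
\]

\emph{Step 2.} Let $\psi(z)=\min(z^p,z^q)$, so that $\psi(z_1+z_2)\le2^q(z_1^q+z_2^p)$ for $z_1,z_2\ge0$. Put
\[
\Psi(t)=\sup_xe^{\theta|x|}\,\E\,\psi(u(t,x)/b).
\]
By \eqref{apriori}, $\Psi$ is bounded on $[1,T+1]$. Apply Step 1 conditionally on $\F_t$, with $f=u(t,\cdot)$. Both $(f_1/b)^q$ and $(f_2/b)^p$ are at most $\psi(f/b)$. So Minkowski's inequality and \eqref{weight} give
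\[
\Psi(t+T)\le4^q\Big[(A_q^\kappa(T)+1)^qe^{\theta^2T/(2q)}+A_p^{L'}(T)^pe^{\theta^2T/(2p)}\Big]\Psi(t).
\]
Moreover,
\[
\E[U(t,x);U(t,x)\ge\delta]\le2\int_{I_x}\E(u(t,y)-\delta/2)_+\,\ud y\le C\Psi(t)e^{-\theta|x|}.
\]
Hence $\Sigma_\delta(\theta)$ is at most $T^{-1}$ times the logarithm of the factor multiplying $\Psi(t)$. Let $T\to\infty$, using \eqref{DT}, and then let $\kappa\downarrow\sigma_0$ and $\varepsilon\downarrow0$.
\end{proof}

\subsection{Proofs of Theorems \ref{T:gap}, \ref{T:univ} and \ref{T:val}}

\begin{proof}[Proof of Theorem \ref{T:gap}]
Since $\Lambda_p$ is nonincreasing, $\ul\lambda(p)\le\ol\lambda(p)$. Equality follows if we show that $\Lambda_p(b)\ge0$ implies $\Lambda_p(\alpha)>0$ for $0<\alpha<b$. Suppose then that $t_n\to\infty$, $|x_n|\ge bt_n$ and $\E|u(t_n,x_n)|^p\ge e^{-o(t_n)}$. Put $\eta=b/\alpha-1$. Then $|x_n|\ge\alpha t$ for all $t\le(1+\eta)t_n$.

(1) By Proposition \ref{P:Har}(c), $\E|u((1+\eta)t_n,x_n)|^p\ge e^{pc\eta t_n-o(t_n)}$. So $\Lambda_p(\alpha)>0$.

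(2) If $\ol\sigma=0$, Proposition \ref{P:up} and \eqref{Sig} give $\ol\lambda(p)\le\theta/2$ for all small $\theta>0$, so both indices vanish.

If $\ul\sigma>0$, fix $T$ so that Proposition \ref{P:Har}(b) holds with $v=0$, a factor $B\ge2$ and a constant $C$. Let $Y=\E[|u(t_n,x_n)|^p\mid\F_{t_n-2}]^{1/p}$ and $j=\lfloor\eta t_n/T\rfloor$. Applying \eqref{iter} conditionally on $\F_{t_n-2}$, we find
\[
\E|u(t_n+jT,x_n)|^p\ge B^{jp}\,\E(Y-C)_+^p\ge2^{-p}B^{jp}\big(\E Y^p-(2C)^{p-1}\E Y\big).
\]
Here $\E Y^p\ge e^{-o(t_n)}$. By \eqref{mink}, $\E Y\le C'(G_{t_n}*|\mu|)(x_n)$, which is exponentially small because $\beta>0$. So again $\Lambda_p(\alpha)>0$.

(3) By \eqref{apriori}, $\Lambda_1(\alpha)<0$ for all $\alpha>0$. If $1<q<p$ and $\Lambda_p(\alpha)\le0$, then H\"older's inequality between the exponents $1$ and $p$ gives $\Lambda_q(\alpha)<0$. Thus $\ol\lambda(q)\le\ul\lambda(p)$. The intervals $]\ul\lambda(p),\ol\lambda(p)[$ are therefore pairwise disjoint, and only countably many of them can be nonempty.
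\end{proof}

For $\sigma>0$, the function $\theta\mapsto H_p(\theta;\sigma)/\theta$ is strictly decreasing on $]0,p\,\alpha_p(\sigma)]$, and its value at the right endpoint is $\alpha_p(\sigma)$. Also,
\begin{equation}\label{dagger}
\theta^2/2\le H_p(\theta;\sigma)\iff\theta\le\theta^\dagger:=\sigma^2p\sqrt{(p+1)/12},
\end{equation}
and $p\,\alpha_p(\sigma)\le\theta^\dagger$ if and only if $p\le2$. This is the origin of the threshold $p=2$.

\begin{proof}[Proof of Theorem \ref{T:univ}]
The lower bound follows from Lemma \ref{L:grow} with $y=0$ and $x=v\tau$. By Proposition \ref{P:up} and \eqref{Sig},
\[
\ol\lambda(p)\le\max\big(H_p(\theta;\ol\sigma),\theta^2/2\big)\big/\theta\qquad\text{for }0<\theta<\beta.
\]
Use \eqref{dagger} with $\sigma=\ol\sigma$. Let $\theta\uparrow p\,\alpha_p(\ol\sigma)$ in case (1) and $\theta\uparrow\theta^\dagger$ in case (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:val}]
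Write $H_p(\theta)=H_p(\theta;\sigma_\infty)$. The claim is that $\lambda(p)=H_p(\theta_p)/\theta_p$. In both parts, the set defining $\theta_p$ contains all small $\theta$, by \eqref{Sig} and \eqref{dagger}, or by taking $q=1$ in \eqref{defH}. If $\theta_p=\theta_p^*$, the lower bound comes from Theorem \ref{T:univ}.

(1) For every $\theta$ in the set, Proposition \ref{P:up} gives $\lambda(p)\le H_p(\theta)/\theta$. For every $\theta\in\,]\theta_p,\theta_p^*[$, Proposition \ref{P:low} gives the reverse inequality. Let $\theta\to\theta_p$ in each case.

(2) Let $\theta_p$ now be defined with $S(\theta;\sigma_0)$. Suppose that $\theta\in\,]\theta_p,\theta_p^*[$. Since $S(\theta;\kappa)\ge(\kappa/\sigma_0)^4S(\theta;\sigma_0)$ for $\kappa\le\sigma_0$, we have $S(\theta;\kappa)>H_p(\theta)$ for some $\kappa<\sigma_0$. Propositions \ref{P:S} and \ref{P:low} then give $\lambda(p)\ge H_p(\theta)/\theta$.

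Conversely, suppose that $H_q(\theta;\sigma_0)\le H_p(\theta)$ for some $q\ge1$ with $q\beta\ge\theta$. For every $\theta'<\theta$ we have
\[
\Sigma_1(\theta')\le\max\big(H_q(\theta';\sigma_0),H_p(\theta')\big).
\]
If $L_\rho=\sigma_0$, this is \eqref{Sig}. If $L_\rho=\sigma_\infty$ and $q<p$, it is \eqref{Sig} with exponent $p$. If $L_\rho=\sigma_\infty$ and $q\ge p$, it is Proposition \ref{P:tail}. Applying Proposition \ref{P:up} and letting $\theta'\uparrow\theta$ gives $\lambda(p)\le H_p(\theta)/\theta$. We conclude as in (1).
\end{proof}

\subsection{Proofs of Corollary \ref{C:ends} and Propositions \ref{P:bump} and \ref{P:osc}}

\begin{proof}[Proof of Corollary \ref{C:ends}]
If $\sigma_0\le\sigma_\infty$, take $q=p$ in \eqref{defH} to see that $\theta_p=\theta_p^*$.

In the second case, let $\theta^\dagger<\theta_p^*$ be given by \eqref{dagger} with $\sigma=\sigma_\infty$. Taking $q=1$ shows that $\theta_p\ge\theta^\dagger$. The hypothesis says that the convex function $q\mapsto H_q(\theta^\dagger;\sigma_0)$ has derivative $\sigma_0^4/12-(\theta^\dagger)^2/2\ge0$ at $q=1$. Hence $H_q(\theta^\dagger;\sigma_0)\ge H_p(\theta^\dagger;\sigma_\infty)$ for all $q\ge1$.

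Let $\theta\in\,]\theta^\dagger,\theta_p^*]$. For $q<p$, the difference $H_q(\theta;\sigma_0)-H_p(\theta;\sigma_\infty)$ is strictly increasing in $\theta$, so it is positive. For $q\ge p$, it is positive because $\gamma_q(\sigma_0)>2\gamma_p(\sigma_\infty)\ge H_p(\theta;\sigma_\infty)$. Thus $\theta_p=\theta^\dagger$ and $\lambda(p)=\theta^\dagger/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:bump}]
Since $p>2$, we can fix $\theta\in\,]\theta^\dagger,p\,\alpha_p(\sigma)[$, and then $\theta^2/2>H_p(\theta;\sigma)$. Take $\kappa>\sigma$ with $\kappa^4\ge6\theta^2$. Use Lemma \ref{L:small} with $L=\kappa$, $\delta_0=1$, $v=\theta$ and $h=0$. Here $\varphi(1)=-\theta^2/2$ and $\varphi'(1)\ge0$. So we can choose $q>1$ and $\eta$ with $g+\theta v>H_p(\theta;\sigma)$.

With the resulting $c$ and $\delta$, choose a Lipschitz $\rho$ such that $\sigma\le\rho(z)/z\le\kappa$, with $\rho(z)=\kappa z$ on $[c\delta,1]$ and $\rho(z)=\sigma z$ outside $[c\delta/2,2]$. By \eqref{chain} with $b=\delta$ and $y=0$, we have $\Sigma_\delta(\theta)>H_p(\theta;\sigma)$. Proposition \ref{P:low} gives $\lambda(p)\ge H_p(\theta;\sigma)/\theta>\alpha_p(\sigma)$.
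\end{proof}

\begin{proof}[Proof of Proposition \ref{P:osc}]
Let $\kappa_n=l$ for odd $n$ and $\kappa_n=L$ for even $n$. We construct functions $\rho_n(z)=z\,s_n(|z|)$, starting from $s_1=l$ and $K_1=1$. Given $s_n$ and a number $K_{n+1}>2K_n$, let $s_{n+1}$ equal $s_n$ on $[0,K_{n+1}]$, equal $\kappa_{n+1}$ on $[2K_{n+1},\infty[$, and be affine in between. All $\rho_n$, and their limit $\rho$, have Lipschitz constant at most $3L$.

Let $u_n$ be the solution for $\rho_n$, which is asymptotically linear with slope $\kappa_n$. By Theorems \ref{T:mom} and \ref{T:univ} and Lemma \ref{L:grow}, we can choose $t_n\ge n$ such that:
\begin{itemize}
\item $\|u_n(t_n,0)\|_p\ge1$ and $|t_n^{-1}\log\E\,u_n(t_n,0)^p-\gamma_p(\kappa_n)|\le1/n$;
\item for odd $n$, $\|u_n(t_n,x)\|_p\le1/2$ whenever $|x|\ge(1+1/n)\alpha_p(l)t_n$;
\item for even $n$, $\|u_n(t_n,x)\|_p\ge2$ at $x=(1-1/n)\alpha_p(L)t_n$.
\end{itemize}
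The difference $u-u_n$ solves a linear equation with zero initial condition and coefficient bounded by $3L$, with the extra term $r=\rho(u)-\rho_n(u)$. Since $|r|\le Lu^2/K_{n+1}$ and the initial condition of $u$ is bounded, Lemma \ref{L:lin} gives
\[
\sup_x\|u(t_n,x)-u_n(t_n,x)\|_2\le C(L,t_n)/K_{n+1}.
\]
Choose $K_{n+1}$ so that this is at most $1/2$.

It follows that $\ul m_p(0)\le\gamma_p(l)$, $\ol m_p(0)\ge\gamma_p(L)$ and $\ol\lambda(p)\ge\alpha_p(L)$, and that the $\liminf$ variant of $\ul\lambda(p)$ is at most $\alpha_p(l)$. The reverse inequalities are given by Theorems \ref{T:mom} and \ref{T:univ} and Lemma \ref{L:grow}.
\end{proof}

\appendix
\section{Appendix}

\begin{lemma}\label{A:heat}
Let $0\le\zeta\in\MH$ and $0<s<t$. Then
\[
\int G(t-s,x-y)^2(G_s*\zeta)(y)^2\,\ud y\le\big(s^{-1/2}+(t-s)^{-1/2}\big)(G_t*\zeta)(x)^2.
\]
\end{lemma}

\begin{proof}
With $r=s(t-s)/t$, one has
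\[
G(t-s,x-y)G(s,y-z)=G(t,x-z)\,G\big(r,y-z-\tfrac st(x-z)\big).
\]
Integrate against $\zeta(\ud z)$ and apply Minkowski's inequality in $L^2(\ud y)$. Then use $\int G_r^2=(4\pi r)^{-1/2}$ and $r^{-1}=s^{-1}+(t-s)^{-1}$.
\end{proof}

The last lemma is the usual tilting argument from the G\"artner--Ellis theorem.

\begin{lemma}\label{A:tilt}
Let $Y_T>0$ be random variables with $T^{-1}\log\E Y_T^r\to\varphi(r)$ for all $r\ge1$, where $\varphi$ is differentiable. If $q>1$ and $h<\varphi'(q)$, then
\[
\liminf_{T\to\infty}T^{-1}\log\E(Y_T-e^{hT})_+\ge\varphi(q)-(q-1)\varphi'(q).
\]
\end{lemma}

\begin{proof}
Fix $0<\eta<\varphi'(q)-h$, and let $Q_T$ have density $Y_T^q/\E Y_T^q$. Markov's inequality for $Y_T^{\pm s}$, with $s>0$ small, shows that the event $\{|T^{-1}\log Y_T-\varphi'(q)|\le\eta\}$ has $Q_T$-probability tending to $1$. On this event, for large $T$,
\[
Y_T-e^{hT}\ge\tfrac12Y_T\ge\tfrac12Y_T^q\,e^{-(q-1)(\varphi'(q)+\eta)T}.
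\]
Take expectations and let $\eta\downarrow0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AJRS} T. Alberts, C. Janjigian, F. Rassoul-Agha and T. Sepp\"al\"ainen. The Green's function of the parabolic Anderson model and the continuum directed polymer. arXiv:2208.11255.
\bibitem{BC} L. Bertini and N. Cancrini. The stochastic heat equation: Feynman--Kac formula and intermittence. \emph{J. Stat. Phys.} \textbf{78} (1995).
\bibitem{Big} J. D. Biggins. Spreading speeds in reducible multitype branching random walk. \emph{Ann. Appl. Probab.} \textbf{22} (2012).
\bibitem{C3} L. Chen. The third moment for the parabolic Anderson model. arXiv:1609.01005.
\bibitem{CD} L. Chen and R. C. Dalang. Moments and growth indices for the nonlinear stochastic heat equation with rough initial conditions. \emph{Ann. Probab.} \textbf{43} (2015) 3006--3051.
\bibitem{CH} L. Chen and J. Huang. Comparison principle for stochastic heat equation on $\R^d$. \emph{Ann. Probab.} \textbf{47} (2019).
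\bibitem{CK17} L. Chen and K. Kim. On comparison principle and strict positivity of solutions to the nonlinear stochastic fractional heat equations. \emph{Ann. Inst. H. Poincar\'e Probab. Stat.} \textbf{53} (2017).
\bibitem{CK20} L. Chen and K. Kim. Stochastic comparisons for stochastic heat equation. \emph{Electron. J. Probab.} \textbf{25} (2020).
\bibitem{CX} L. Chen and P. Xia. Asymptotic properties of stochastic partial differential equations in the sublinear regime. arXiv:2306.06761.
\bibitem{XC} X. Chen. Precise intermittency for the parabolic Anderson equation with an $(1+1)$-dimensional time--space white noise. \emph{Ann. Inst. H. Poincar\'e Probab. Stat.} \textbf{51} (2015).
\bibitem{CoKh} D. Conus and D. Khoshnevisan. On the existence and position of the farthest peaks of a family of stochastic heat and wave equations. \emph{Probab. Theory Related Fields} \textbf{152} (2012) 681--701.
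\bibitem{CFG} J. T. Cox, K. Fleischmann and A. Greven. Comparison of interacting diffusions and an application to their ergodic theory. \emph{Probab. Theory Related Fields} \textbf{105} (1996).
\bibitem{DT} S. Das and L.-C. Tsai. Fractional moments of the stochastic heat equation. \emph{Ann. Inst. H. Poincar\'e Probab. Stat.} \textbf{57} (2021).
\bibitem{GL} P. Ghosal and Y. Lin. Lyapunov exponents of the SHE for general initial data. arXiv:2007.06505.
\bibitem{HLN} J. Huang, K. L\^e and D. Nualart. Large time asymptotics for the parabolic Anderson model driven by spatially correlated noise. \emph{Ann. Inst. H. Poincar\'e Probab. Stat.} \textbf{53} (2017).
\bibitem{JKM} M. Joseph, D. Khoshnevisan and C. Mueller. Strong invariance and noise-comparison principles for some parabolic stochastic PDEs. \emph{Ann. Probab.} \textbf{45} (2017).
\bibitem{Le} K. L\^e. A remark on a result of Xia Chen. arXiv:1509.08120.
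\bibitem{Mu} C. Mueller. On the support of solutions to the heat equation with noise. \emph{Stochastics Stochastics Rep.} \textbf{37} (1991).
\bibitem{WLL} H. F. Weinberger, M. A. Lewis and B. Li. Anomalous spreading speeds of cooperative recursion systems. \emph{J. Math. Biol.} \textbf{55} (2007) 207--222.
\end{thebibliography}

\end{document}
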